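\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\allowdisplaybreaks

\title{Boundary minimal $W$-algebras and twisted arc spaces}
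\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all coprime $N$ and $u$, we find generators and relations for the associated graded of the minimal model $W_N(N,N+u)$ with respect to Song's filtration. The relations come from a single fat point by an explicit twist of the arc space construction. This proves, in every rank, a twisted form of the Kang--Lawrie--Song prescription for the Schur and Macdonald indices. It also realizes the corresponding Kac--Wakimoto products as Hilbert series of finitely presented differential algebras.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Characters of vertex algebras are a rich source of modular forms and Jacobi forms. At the so-called boundary admissible levels they are infinite products. Kac and Wakimoto \cite{KW} showed that, for $p$ coprime to $N$, the vacuum character of $\widehat{\mathfrak{sl}}_N$ at level $-N+\frac Np$ is the meromorphic Jacobi form
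\[
\left(\frac{\eta(\tau)}{\eta(p\tau)}\right)^{\frac12(N-1)(N-2)}\prod_{1\le i\le j\le N-1}\frac{\vartheta(z_i+\dots+z_j;p\tau)}{\vartheta(z_i+\dots+z_j;\tau)}.
\]
For $N=3$ and $p=2$, Bringmann, Kaszian, Milas, and Zwegers \cite{BKMZ} expressed its Fourier coefficients through rank two false theta functions and through $q$-hypergeometric series. For $p=N+u$ with $u\ge2$, Drinfeld--Sokolov reduction leads to the \emph{boundary minimal model} $\W_{N,u}:=W_N(N,N+u)$, the simple principal $W$-algebra of this level. Its graded dimension is \cite{Ar,KW}
\begin{equation}\label{char}
\chi_{N,u}(q):=\frac{(q^p;q^p)_\infty^{N-1}}{(q;q)_\infty^{N-1}}\prod_{1\le i<j\le N}\left(q^{j-i},q^{p-j+i};q^p\right)_\infty=\prod_{i=1}^{N-1}\prod_{j=1}^{u-1}\frac1{(q^{i+j};q^{N+u})_\infty},
\end{equation}
where $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b;q)_n:=(a;q)_n(b;q)_n$. Throughout, $N,u\ge2$ are coprime, $\theta:=\frac uN$, and $\delta:=\frac12(N-1)(u-1)$.

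For $N=2$, \eqref{char} is a Rogers--Ramanujan or Andrews--Gordon product, and it is explained by one relation. Namely, it is the Hilbert series of the \emph{arc algebra} of the fat point $w^{\frac{u+1}2}=0$, that is, of the quotient of $\C[w,\partial w,\partial^2w,\dots]$ by this equation and all of its derivatives. Moreover, this algebra is the associated graded of $\W_{2,u}$. These facts go back to Feigin and Frenkel \cite{FF}; see also \cite{BMS,EH,FS}.

In higher rank the relevant fat point is the following one. Let $\Lambda_N$ be the ring of symmetric polynomials in $x_1,\dots,x_N$, with power sums $p_k$, and write
\[
\Lambda_N/(p_1)=\C[y_1,\dots,y_{N-1}],\qquad y_a:=\frac{p_{a+1}}{a+1}.
\]
Let $I$ be the ideal generated by the coefficients of $t^k$, $k>u$, in $\prod_i(1-tx_i)^\theta$. Then $R:=\C[\boldsymbol y]/I$ is a Jacobi ring of dimension $\frac1{N+u}\binom{N+u}N$, and it is Zhu's $C_2$-algebra of $\W_{N,u}$ \cite{AY}.

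The algebra $\W_{N,u}$ is generated by fields $W_1,\dots,W_{N-1}$ of weights $2,\dots,N$. Give $W_a$ and its derivatives \emph{charge} $a$, and filter $\W_{N,u}$ by the total charge of monomials. The associated graded $\gr\W_{N,u}$ is a commutative differential algebra, bigraded by weight and charge. In physics, \eqref{char} is the Schur index of the Argyres--Douglas theory $(A_{N-1},A_{u-1})$, and Song \cite{So} proposed that the bigraded dimension of $\gr\W_{N,u}$ is its Macdonald index. Kang, Lawrie, and Song \cite{KLS1,KLS2} conjectured that both indices are Hilbert series of the arc algebra of $R$, suitably filtered (see also \cite{ABBST}). They checked small cases to finite order and made analogous conjectures for affine vertex algebras. In the affine case, Arakawa and Dai proved the conjecture on the Schur index for $\mathfrak{sl}_2$ \cite{AD1} and found a counterexample for $\mathfrak{sl}_3$ \cite{AD2}. Multisum formulas for another character of $\W_{N,u}$ were recently obtained by Huang, Lau, and Ono \cite{HLO}.

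Our goal is to determine $\gr\W_{N,u}$ in every rank. It turns out that $R$ does determine this algebra, once the arc construction is twisted. Let
\[
P:=\C\left[\partial^jw_a:1\le a\le N-1,\ j\ge0\right],
\]
where $\partial^jw_a$ has weight $a+j+1$ and charge $a$, and set $w_a:=0$ for $a\ge N$. Define a linear map $\Theta:\C[\boldsymbol y]\to P$ by
\begin{equation}\label{theta}
\Theta(y_{a_1}\cdots y_{a_\ell}):=\sum_{\Pi}\prod_{B\in\Pi}\partial^{|B|-1}w_{a_B},\qquad a_B:=\sum_{i\in B}a_i,
\end{equation}
where $\Pi$ runs through the set partitions of $\{1,\dots,\ell\}$. For instance, $\Theta(y_ay_b)=w_aw_b+\partial w_{a+b}$. The ordinary arc construction keeps only the partition into singletons.

Let $I_0$ be the ideal of the tangent cone of $R$. It is spanned by the lowest degree forms of the elements of $I$, where every $y_a$ has degree one. Let $\mathcal J\subset P$ be the differential ideal generated by $\Theta(I_0)$. We call $\A_{N,u}:=P/\mathcal J$ the \emph{twisted arc algebra}.

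\begin{theorem}\label{main}
For all coprime $N,u\ge2$, there is an isomorphism of bigraded differential algebras
\[
\A_{N,u}\cong\gr\W_{N,u}
\]
which sends $w_a$ to a nonzero multiple of the class of $W_a$. In particular, Song's refined character of $\W_{N,u}$ is the bigraded Hilbert series of $\A_{N,u}$.
\end{theorem}

Forgetting the charge, we obtain a theorem of Rogers--Ramanujan type whose statement does not involve vertex algebras. We write $\HS$ for the Hilbert series with respect to the weight.

\begin{theorem}\label{RR}
The differential ideal $\mathcal J$ is finitely generated, and
\[
\HS(\A_{N,u})=\prod_{i=1}^{N-1}\prod_{j=1}^{u-1}\frac1{(q^{i+j};q^{N+u})_\infty}.
\]
\end{theorem}

For $N=2$ the twist is trivial and we recover the classical results. For $(N,u)=(3,4)$ we have $I_0=(y_1y_2,y_2^2,y_1^4)$, and $\mathcal J$ is generated by
\[
w_1w_2,\qquad w_2^2,\qquad w_1^4+3(\partial w_2)^2.
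\]
Here $w_1^4\ne0$ in $\A_{3,4}$, so the twist cannot be omitted from Theorem \ref{main}. We do not decide whether the untwisted arc algebra of $R$ also has Hilbert series \eqref{char}, which is the question of classical freeness.

The paper is structured as follows. In Section 2, we study a family of thickened affine spaces which contains $\operatorname{Spec}R\times\C$, and we describe the dual of $\A_{N,u}$. In Section 3, we construct null vectors and obtain a surjection $\A_{N,u}\to\gr\W_{N,u}$. In Section 4, we bound $\HS(\A_{N,u})$ from above with the help of a Hodge module on $\mathfrak{gl}_{Nr}$. In Section 5, we let $r\to\infty$ and prove both theorems.

\section{Fat points and twisted arcs}

\subsection{Cherednik modules}
For $r\ge1$, put $n:=Nr$ and $m:=ur$. Define $c_k\in\Lambda_n$ by $\prod_{i=1}^n(1-tx_i)^\theta=\sum_kc_kt^k$, and let
\[
\cI_r:=(c_k:k>m)\subset\Lambda_n,\qquad M_r:=\Lambda_n/\cI_r.
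\]
Identify $\operatorname{Spec}\Lambda_n$ with the space of monic polynomials of degree $n$. As $\gcd(N,u)=1$, the support of $M_r$ is the smooth subvariety $Y$ of all $H^N$ with $H$ monic of degree $r$. The functions $p_1,\dots,p_r$ are coordinates on $Y$.

Let $T_i:=\partial_i-\theta\sum_{j\ne i}\frac{1-(ij)}{x_i-x_j}$ be the Dunkl operators. We use the following results of Etingof, Gorsky, and Losev \cite[Section 1]{EGL}; for $r=1$ see also \cite{Go}. The ideal $(\partial_1c_{m+1},\dots,\partial_nc_{m+1})$ of $\C[x_1,\dots,x_n]$ is stable under the $T_i$. The quotient is the irreducible module of the rational Cherednik algebra with trivial lowest weight, and it is Cohen--Macaulay. In the Grothendieck group it contains the standard module of lowest weight $\lambda$ with the same coefficient as $s_{(r)}(x_1^N,x_2^N,\dots)$ contains the Schur function $s_\lambda$.

\begin{lemma}\label{cher}
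The ideal $\cI_r$ is stable under the operators $\sum_ix_i^kT_i^\ell$. The ring $M_r$ is free of finite rank over $\C[p_1,\dots,p_r]$, and
\begin{equation}\label{HSM}
\HS(M_r)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le N}}s_\lambda\left(1,\zeta,\dots,\zeta^{N-1}\right)q^{\theta\left(\binom n2-\kappa(\lambda)\right)}s_\lambda\left(1,q,q^2,\dots\right),
\end{equation}
where $\zeta:=e^{\frac{2\pi i}N}$ and $\kappa(\lambda)$ is the sum of the contents of $\lambda$.
\end{lemma}

\begin{proof}
The symmetric part of the ideal $(\partial_ic_{m+1})$ is generated by the elements $\sum_ix_i^k\partial_ic_{m+1}$, $k\ge0$. The series $S:=\prod_i(t-x_i)^\theta=\sum_jc_jt^{m-j}$ satisfies
\[
\sum_ix_i^k\partial_iS=-t^k\partial_tS+\theta\sum_{a=0}^{k-1}p_at^{k-1-a}S,\qquad p_0:=n.
\]
The coefficient of $t^{-1}$ is zero for $k=0$ and is $(m+k)c_{m+k}+\theta\sum_{a=1}^{k-1}p_ac_{m+k-a}$ for $k\ge1$. Hence the symmetric part is $\cI_r$, and $M_r$ is the space of $S_n$-invariants of the irreducible module. This gives the first two claims. The standard module attached to $\lambda$ starts in degree $\theta(\binom n2-\kappa(\lambda))$, and up to this shift its invariants have Hilbert series $s_\lambda(1,q,\dots)$. Now \eqref{HSM} follows from the Cauchy identity.
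\end{proof}

In particular $\cI_1$ is translation invariant. Thus $\cI_1=I\otimes\C[p_1]$ if we identify $\C[\boldsymbol y]$ with the translation invariant polynomials by evaluating $y_a$ at the centered variables $x_i-\frac{p_1}N$.

\subsection{An inversion symmetry}
For an ideal $\mathfrak a\subset\C[\boldsymbol y]$, let $\mathfrak a^\perp$ be the space of polynomials $F(\varphi_1,\dots,\varphi_{N-1})$ annihilated by all $g(\partial/\partial\varphi)$ with $g\in\mathfrak a$. We regard $F$ as a function of the truncated series $\varphi(x)=\sum_{a=1}^{N-1}\varphi_ax^a$. The top degree form of an element of $I^\perp$ lies in $I_0^\perp$. Since both spaces have dimension $\dim R$, every homogeneous element of $I_0^\perp$ arises in this way. If $\varphi_1\ne0$, then we write $\varphi^{\langle-1\rangle}$ for the compositional inverse modulo $x^N$.

\begin{lemma}\label{inv}
If $F\in I_0^\perp$, then $\varphi_1^\delta F(\varphi^{\langle-1\rangle})$ is a polynomial and lies in $I_0^\perp$.
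\end{lemma}

\begin{proof}
By Lemma \ref{cher}, the operator $\mathcal D:=\sum_iT_i^2=\sum_i\partial_i^2-2\theta\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}$ on translation invariant symmetric polynomials preserves $I$. In terms of centered power sums,
\[
\mathcal D=\sum_{a,b}\left(p_{a+b}-\frac{p_ap_b}N\right)\frac{\partial^2}{\partial y_a\partial y_b}+\sum_a(\mathcal Dy_a)\frac{\partial}{\partial y_a}.
\]
Here $\mathcal Dy_1=-2\delta$, the polynomial $\mathcal Dy_a$ has no constant term for $a\ge2$, and $p_k$ has no linear term for $k>N$. The part of $\mathcal D$ of degree $-1$ preserves $I_0$. Its transpose therefore preserves $I_0^\perp$, and it equals
\[
\sum_{a+b\le N}(a+b)\varphi_a\varphi_b\frac{\partial}{\partial\varphi_{a+b-1}}-2\delta\varphi_1=2(\mathsf v-\delta\varphi_1),
\]
where $\mathsf v$ is the vector field $\dot\varphi=\varphi\varphi'$.

View $\varphi$ as the jet of the plane curve $z=\varphi(x)$. Then $\GL_2(\C)$ acts birationally on such jets through its action on $(x,z)$. It acts on rational functions by
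\[
(F|\gamma)(\varphi):=(\gamma_{11}+\gamma_{12}\varphi_1)^\delta F(\gamma\varphi).
\]
The shear $(x,z)\mapsto(x-tz,z)$ acts by $\exp(t(\mathsf v-\delta\varphi_1))$. The shear $(x,z)\mapsto(x,z+tx)$ acts by $\exp(t\,\partial/\partial\varphi_1)$, and $(x,z)\mapsto(x,tz)$ scales $\varphi$. These maps preserve the finite-dimensional space $I_0^\perp$ and generate $\GL_2(\C)$. The claim is the case $(x,z)\mapsto(z,x)$.
\end{proof}

\subsection{The dual of the twisted arc algebra}
For $a\ge0$, let $\xi_a$ be the derivation of $P$ given by $\xi_a(\partial^jw_b):=\partial^{j+1}w_{a+b}$. The $\xi_a$ commute, and $\xi_0=\partial$. Directly from \eqref{theta}, we have
\begin{align}
\Theta(y_ag)&=(w_a+\xi_a)\Theta(g),\label{rec}\\
\Theta\left(e^{\varphi\cdot\boldsymbol y}\right)&=\exp\left(\sum_{a\ge1,\,j\ge0}\frac{\partial^jw_a}{j!}\,\operatorname{coeff}_{[x^a]}\frac{\varphi(x)^{j+1}}{j+1}\right).\label{gen}
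\end{align}

We test linear forms on $\A_{N,u}$ against products of $r$ translates of \eqref{gen}, in the spirit of the fusion products of Feigin and Loktev \cite{FL}. Let $\Gamma_r$ be the affine space of monic polynomials $G$ of degree $r$ in $z$ with coefficients in $\C[x]/(x^N)$. The coefficient of $x^az^{r-1-j}$ has weight $a+j+1$. Let $\cN_r\subset\C[\Gamma_r]$ be the graded space of all $\sigma$ such that
\begin{equation}\label{Nr}
\sigma\left(\prod_{i=1}^r\left(z-z_i-\varphi^{(i)}(x)\right)\right)\in\C[z_1,\dots,z_r]\otimes\left(I_0^\perp\right)^{\otimes r}.
\end{equation}
Inequalities between series are meant coefficientwise.

\begin{lemma}\label{dual}
Up to and including the coefficient of $q^r$, we have
\[
\frac{\HS(\A_{N,u})}{(q;q)_\infty}\le\HS(\cN_r).
\]
\end{lemma}

\begin{proof}
Write $-\log(z^{-r}G)=\sum_{a=0}^{N-1}\sum_{j\ge0}t_{a,j}x^az^{-j-1}$. The function $t_{a,j}$ has weight $a+j+1$, and the $t_{a,j}$ with $j<r$ are coordinates on $\Gamma_r$. To a homogeneous linear form $\mu$ on $P$ which kills $\mathcal J$, and to $g\in\C[t_{0,0},t_{0,1},\dots]$, we attach the polynomial
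\[
g\cdot\mu\left(\exp\sum_{a\ge1,\,j\ge0}t_{a,j}\frac{\partial^jw_a}{j!}\right)\in\C[\Gamma_r].
\]
The resulting linear map is injective in weights at most $r$. For $G$ as in \eqref{Nr}, we have
\[
z^{-r}G=\prod_{i=1}^r\left(1-\frac{z_i}z\right)\left(1-\frac{\varphi^{(i)}(x)}{z-z_i}\right).
\]
So $g$ depends only on the $z_i$, and by \eqref{gen} the exponential equals $\prod_ie^{z_i\partial}\Theta(e^{\varphi^{(i)}\cdot\boldsymbol y})$. If $h\in I_0$, then $h(\partial/\partial\varphi^{(i)})$ turns the $i$-th factor into $e^{z_i\partial}\Theta(h\,e^{\varphi^{(i)}\cdot\boldsymbol y})$, whose coefficients lie in $\mathcal J$. Hence \eqref{Nr} holds.
\end{proof}

\section{Null vectors}

In this section we prove the following half of Theorem \ref{main}.

\begin{proposition}\label{surj}
There is a surjection of bigraded differential algebras $\A_{N,u}\to\gr\W_{N,u}$ which sends $w_a$ to a nonzero multiple of the class of $W_a$.
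\end{proposition}

We use the relation between the shifted affine Yangian of $\mathfrak{gl}_1$ and the spherical Cherednik algebra (compare \cite{KN}) to turn elements of $\cI_1$ into null vectors.

\subsection{Operators on Fock spaces}
Let $\eps_1,\eps_2,\eps_3$ be nonzero with $\eps_1+\eps_2+\eps_3=0$, and let $a_1,\dots,a_L\in\C$. On $\C[p_k^{(i)}:1\le i\le L,\ k\ge1]$, put $b_{i,-k}:=p_k^{(i)}$, $b_{i,k}:=k\,\partial/\partial p_k^{(i)}$, $b_{i,0}:=0$, and $J_k:=\sum_ib_{i,k}$. Define
\begin{multline*}
\Psi:=\frac12\sum_i\sum_{k,\ell\ge1}\left(b_{i,-k}b_{i,-\ell}b_{i,k+\ell}-\eps_1\eps_2\,b_{i,-k-\ell}b_{i,k}b_{i,\ell}\right)\\
+\sum_i\sum_{k\ge1}\left(a_i-\frac{\eps_3}2(k-1)\right)b_{i,-k}b_{i,k}-\eps_3\sum_{i<j}\sum_{k\ge1}k\,b_{i,-k}b_{j,k}.
\end{multline*}
For a polynomial $g(c)$, set $e[g]:=g(\ad\Psi)J_{-1}$ and $f[g]:=g(-\ad\Psi)J_1$. These operators generate the action of the affine Yangian on a tensor product of $L$ Fock modules \cite{MO,SV,Ts}. We need only the following part of that statement. There is a series of operators $\psi(t)=1+O(t^{-1})$ such that
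\begin{equation}\label{yang}
\begin{gathered}
\bigl[f[g],e[h]\bigr]=-\eps_3^{-1}\operatorname{coeff}_{[t^{-1}]}g(t)h(t)\psi(t),\qquad\psi(t)\,e[h]=e\bigl[h(c)\Phi(t-c)\bigr]\psi(t),\\
\psi(t)\vac=\psi_0(t)\vac,\qquad\text{where}\quad\Phi(t):=\prod_{i=1}^3\frac{t+\eps_i}{t-\eps_i},\quad\psi_0(t):=\prod_{i=1}^L\frac{t-a_i-\eps_3}{t-a_i}.
\end{gathered}
\end{equation}
Everything is expanded in $t^{-1}$. The identities are polynomial in the parameters, so no genericity is required.

Write $\langle\,\cdot\,\rangle$ for the coefficient of $\vac$. Moving the operators $f$ and $\psi$ to the right by \eqref{yang}, we see that
\begin{equation}\label{corr}
(-\eps_3)^d\bigl\langle f[g_1]\cdots f[g_d]\,e[h_1]\cdots e[h_d]\vac\bigr\rangle
\end{equation}
is given by a universal formula in the $g_i$, the $h_i$, $\Phi$, and $\psi_0$. In this formula, multiplying all $g_i$, or all $h_i$, by a fixed polynomial has the same effect as multiplying $\psi_0$ by it.

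From now on we take
\[
(\eps_1,\eps_2,\eps_3):=\frac{(-N-u,\,N,\,u)}{\sqrt{N(N+u)}},\qquad L:=N,\qquad a_i:=(N-i)\eps_3.
\]
Then $\eps_1\eps_2=-1$ and $\psi_0(t)=\frac{t-N\eps_3}t$. Moreover $[\Psi,J_{-1}]=\sum_{i,k}b_{i,-k-1}b_{i,k}=\partial$ is the translation operator. Put $E:=e[c-\eps_1]=\partial-\eps_1J_{-1}$ and, for $0\le a\le N-1$,
\[
Y_a:=\frac{(\ad[\Psi,E])^aE}{(a+1)!\,(-\eps_3)(-\eps_2\eps_3)^a}.
\]
Write $g\in\Lambda_N$ as a polynomial in $p_1,\frac{p_2}2,\dots,\frac{p_N}N$, order each monomial in some way, and substitute $Y_0,\dots,Y_{N-1}$. We call the result $g(\boldsymbol Y)$.

\begin{lemma}\label{orth}
If $g\in\cI_1$, then $\langle A\,g(\boldsymbol Y)\vac\rangle=0$ for every word $A$ in $J_1$ and $\Psi$.
\end{lemma}

\begin{proof}
Consider a second representation, marked with bars, with $L=1$, $a_1=0$, and the parameters in the order $(\eps_2,\eps_3,\eps_1)$. It has the same $\Phi$, and $\overline\psi_0(t)=\frac{t-\eps_1}t$. Map it onto $\Lambda_N$ by $p^{(1)}_k\mapsto-\eps_3\sum_ix_i^k$. Then $\overline\Psi$ descends to $-\eps_3$ times the Laplace--Beltrami operator \cite{St} with parameter $-\frac{\eps_2}{\eps_3}=-\frac1\theta$, namely
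\[
-\frac1{2\theta}\sum_ix_i^2\partial_i^2+\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i-(N-1)\sum_ix_i\partial_i.
\]
This differs from $-\frac1{2\theta}\sum_ix_i^2T_i^2$ by a combination of $\sum_ix_i\partial_i$ and $p_1\sum_i\partial_i$. We also find that
\[
\overline e[1]=-\eps_3p_1,\qquad\overline e[c]=-\eps_2\eps_3\sum_ix_i^2\partial_i,\qquad\overline f[c-N\eps_3]=\sum_i\partial_i.
\]
If we replace $(E,\Psi)$ by $(\overline e[1],\overline\Psi)$, then $Y_a$ becomes multiplication by $\frac{p_{a+1}}{a+1}$, so $g(\boldsymbol Y)\vac$ becomes $g$. By Lemma \ref{cher}, all $\overline f[(c-N\eps_3)c^j]$ preserve $\cI_1$. Applied repeatedly to $g$, they thus never produce a constant term.

Since $(t-\eps_1)\psi_0(t)=(t-N\eps_3)\overline\psi_0(t)$, the remark following \eqref{corr} shows that all $\langle f[c^{j_1}]\cdots f[c^{j_d}]g(\boldsymbol Y)\vac\rangle$ vanish. Moving each $\Psi$ in $A$ to the left and using $\langle\Psi\,\cdot\,\rangle=0$ gives the claim.
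\end{proof}

\subsection{The $W$-algebra and its filtration}
The Fock space is the Heisenberg vertex algebra generated by the fields $b_i(z)=\sum_kb_{i,k}z^{-k-1}$. The coefficients $U_1,\dots,U_N$ of the Miura operator
\[
(-\eps_3\partial+b_1)\cdots(-\eps_3\partial+b_N)=\sum_{i=0}^NU_i(-\eps_3\partial)^{N-i}
\]
freely generate a subalgebra $\mathsf W\otimes\pi$. Here $\pi$ is the Heisenberg algebra generated by $J=U_1$, and $\mathsf W$ is the universal principal $W$-algebra of $\mathfrak{sl}_N$ at level $-N+\frac N{N+u}$ \cite{AM}. The radical $\mathcal K$ of the invariant bilinear form of $\mathsf W$ is its maximal ideal \cite{Li1}, so $\W_{N,u}=\mathsf W/\mathcal K$.

Choose free generators $W_a$ of $\mathsf W$ whose parts of top degree in the $b_i$ are $\frac1{a+1}\sum_i(b_i-\frac JN)^{a+1}$. Then $W_1$ is the conformal vector, and we may assume that $W_2$ is quasi-primary. The top degree parts of the ordered monomials in the $\partial^jW_a$ are linearly independent. For $k\ge0$, Wick's theorem shows that $W_{a(k)}W_b$ has degree at most $a+b$ in the $b_i$, and that its part of degree $a+b$ comes from single contractions. The charge of a monomial is its weight minus its number of factors and derivatives. Hence, modulo monomials of charge at most $a+b-2$,
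\begin{equation}\label{ope}
W_{a(0)}W_b\equiv a\,\partial W_{a+b-1},\qquad W_{a(1)}W_b\equiv(a+b)W_{a+b-1},\qquad W_{a(k)}W_b\equiv0\quad(k\ge2),
\end{equation}
where $W_a:=0$ for $a\ge N$. It follows \cite{Li2} that $\gr\mathsf W=P$, with $w_a$ the class of $W_a$, and that $W_{a(k)}$ induces a derivation of charge $a-1$ for $k\ge0$. We give $\pi$ charge zero and put $w_0:=J$.

Let $U:=\frac12(U_3-U_1U_2+\frac13U_1^3)$. Up to a linear combination of the $\partial^2b_i$, we have
\[
U=\frac16\sum_ib_i^3+\frac{\eps_3}2\sum_{i<j}b_i\partial b_j+\frac{\eps_3}2\sum_i(i-1)b_i\partial b_i.
\]
Comparing modes gives
\[
\Psi=U_{(2)}+(N-1)\eps_3\sum_i\sum_{k\ge1}b_{i,-k}b_{i,k}-\frac{\eps_3}2\sum_{k\ge1}(k-1)J_{-k}J_k.
\]
Thus $\Psi$ preserves $\mathsf W\otimes\pi$. On this space $\Psi=\Psi_-+\Psi_+$, where
\begin{equation}\label{split}
\Psi_-=\left(\frac{W_2}2+\frac{JW_1}N+\frac{J^3}{6N^2}\right)_{(2)}
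\end{equation}
and $\Psi_+$ is a combination of $W_{1(1)}$ and the $J_{-k}J_k$. For the invariant form, $\Psi_-$ is skew-adjoint, $\Psi_+$ is self-adjoint, and $J_1^\dagger=-J_{-1}$. By \eqref{ope} and \eqref{split}, $\Psi$ raises the charge by at most one. Its symbol is the derivation
\begin{equation}\label{symb}
w_{a,j}\longmapsto(a+j+1)\,w_{a+1,j-1}\qquad(a,j\ge0),
\end{equation}
where $w_{a,j}:=\frac1{j!}\partial^jw_a$ and $w_{a,-1}:=0$.

\begin{proof}[Proof of Proposition \ref{surj}]
We first claim that $J_{-1}$ and $\Psi^\dagger=\Psi_+-\Psi_-$ generate $\mathsf W\otimes\pi$ from $\vac$. Indeed, $[\Psi^\dagger,J_{-1}]\in-\partial+\C J_{-1}$, so the algebra they generate contains $\partial$ and hence every $J_{-k}$. By \eqref{symb}, the symbol of $(-\ad\Psi^\dagger)^aJ_{-k}$ is multiplication by $k^aw_{a,k-1-a}$. So all generators occur as symbols, which proves the claim. Lemma \ref{orth} now gives
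\begin{equation}\label{null}
g(\boldsymbol Y)\vac\in\mathcal K\otimes\pi\qquad(g\in\cI_1).
\end{equation}

Next we compute the symbols of the $Y_a$. Identify $w_{a,j}$ with the class of $x^az^{-j-1}$ in $\C[x,z^{\pm1}]$ modulo $x^N$ and $\C[x,z]$. A polynomial vector field $\mathsf v$ tangent to $x=0$ then acts as a derivation of $P\otimes\pi$. The map
\[
\mathsf v\longmapsto\widehat{\mathsf v}:=\mathsf v+\eps_1\mathsf v(\log z),
\]
whose last term acts by multiplication, respects commutators. The symbols of $E$ and $\Psi$ are $\widehat{\mathsf v}$ for $\mathsf v=-\partial_z$ and $\mathsf v=x^2z\partial_x-xz^2\partial_z$, respectively. Hence $[\Psi,E]$ corresponds to $x^2\partial_x-2xz\partial_z$, whose commutator with $x^a\partial_z$ is $(a+2)x^{a+1}\partial_z$. So $Y_a$ raises the charge by at most $a$, and its symbol is
\[
\frac{\xi_a-\eps_1w_a}{(-\eps_3)(-\eps_2\eps_3)^a}.
\]
We now rescale all generators by the factor $-\eps_1$. This does not change $\xi_a$, and it turns the numerator into $\xi_a+w_a$.

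Let $g\in I$ be homogeneous for the weight, with lowest degree form $g_0$, and regard $g$ as a translation invariant element of $\cI_1$. In terms of $p_1,\dots,p_N$, its monomials with the fewest factors form $g_0(\frac{p_2}2,\dots,\frac{p_N}N)$. These are exactly the monomials of largest charge. By \eqref{rec}, the symbol of $g(\boldsymbol Y)\vac$ is a nonzero multiple of $\Theta(g_0)$. Thus \eqref{null} shows that $\Theta(I_0)\subset\gr\mathcal K$. Since $\gr\mathcal K$ is a differential ideal and $\gr\W_{N,u}=P/\gr\mathcal K$, the proposition follows.
\end{proof}

\section{An upper bound for the Hilbert series}

The purpose of this section is the following estimate.

\begin{proposition}\label{bound}
For every $r\ge1$, we have
\[
\HS(\cN_r)\le B_r(q):=(-1)^rq^{\left(\delta-\frac12\right)r(r+1)}\HS(M_r)\left(q^{-1}\right),
\]
where the rational function on the right is expanded at $q=0$.
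\end{proposition}

We interpret \eqref{Nr} as regularity in codimension one of a section of a Cohen--Macaulay sheaf. The use of Hodge modules to produce such sheaves on commuting varieties follows Ginzburg \cite{Gi}. For $r=1$, the Hodge module below was studied by Ma \cite{Ma}.

\subsection{A Hodge module}
Let $V:=\C^n$ and $\g:=\mathfrak{gl}(V)$. We write points of $T^*\g=\g\times\g$ as $(Z,X)$, using the trace form. On the set $\g^{\rm reg}$ of regular matrices, the characteristic polynomial $\varpi:\g^{\rm reg}\to\operatorname{Spec}\Lambda_n$ is a smooth map. So $\mathcal Y:=\varpi^{-1}(Y)$ is smooth, irreducible, and closed in $\g^{\rm reg}$.

For $Z\in\mathcal Y$ we have $V\cong\C[z]/(H^N)$. Hence $\Q:=\det(V/H(Z)V)$ is a line bundle on $\mathcal Y$. The filtration by the subspaces $H(Z)^iV$ identifies $\Q^N$ with the trivial bundle $\det V$. This makes $\Q$ an $\SL_n$-equivariant flat bundle with finite monodromy. For $v\in V$, put
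\[
\rho:=v\wedge Zv\wedge\dots\wedge Z^{r-1}v\in\Q,\qquad K:=\det\left(v,Zv,\dots,Z^{n-1}v\right)=\rho^N.
\]

Let $\M$ be the minimal extension of $\Q^u$ to a $\mathcal D$-module on $\g$. With its Hodge filtration, it is a direct summand of a polarizable Hodge module. By a theorem of Saito \cite[Lemme 5.1.13]{Sa}, the sheaf $\G:=\gr\M$ on $\g\times\g$ is therefore Cohen--Macaulay. On $\g^{\rm reg}$ the Hodge filtration is, up to a shift, the filtration by the order of normal derivatives along $\mathcal Y$. All of this is equivariant under $\SL_n$ and under the scaling of $Z$. We write $\M_1$ and $\G_1$ for the objects with $r=1$.

Suppose that $H$ has distinct roots $z_1,\dots,z_r$, and order them. Decompose $V$ into generalized eigenspaces, and let $\Q_i,\rho_i,K_i$ be the objects attached to the $i$-th one. With $\Delta:=\prod_{i<j}(z_i-z_j)$, we have
\begin{equation}\label{fact}
\Q=\bigotimes_i\Q_i,\qquad\rho=\pm\Delta\prod_i\rho_i,\qquad K=\pm\Delta^{N^2}\prod_iK_i.
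\end{equation}
The two trivializations of $\Q^N$ thus differ by $\pm(\Delta^{N-1})^N$. Consequently $\Q$ and $\bigotimes_i\Q_i$ are isomorphic as flat bundles.

The conormal bundle of $\mathcal Y$ is
\[
\cC^{\rm reg}=\left\{(Z,H(Z)h(Z)):Z\in\mathcal Y,\ h\in\C[z]/\left(H^{N-1}\right)\right\}.
\]
Let $\cC$ be its closure. It has dimension $n^2$, and $X^N=0$ on $\cC$.

\begin{lemma}\label{CC}
The sheaf $\G$ is a torsion-free Cohen--Macaulay sheaf of rank one on $\cC$.
\end{lemma}

\begin{proof}
By equivariance, $[Z,X]=0$ on the support of $\G$. We claim that $X$ is nilpotent there. The module $\M_1$ is constant along the center, and on $\mathfrak{sl}_N$ it is cuspidal because $\gcd(N,u)=1$. The Fourier transform of a cuspidal module is supported on the nilpotent cone \cite[Theorem 5]{Lu}, which gives the claim for $r=1$ (see also \cite[Section 2]{Ma}).

For general $r$, consider the parabolic induction of $\M_1^{\boxtimes r}$ from the Levi subalgebra $\mathfrak{gl}_N^{\oplus r}$. Over the part of $\mathcal Y$ where $H$ has distinct roots, it is the direct image of $\bigotimes_i\Q_i^u$ from the cover which orders the roots. By \eqref{fact}, it thus has $\M$ as a constituent. By the standard estimate for proper direct images, each of its characteristic covectors lies in a parabolic subalgebra and has nilpotent Levi component. This proves the claim.

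The commuting pairs with $X$ in a fixed nilpotent orbit form an irreducible variety of dimension $n^2$. This variety contains a pair with $Z$ regular: add distinct scalars to the Jordan blocks of $X$. So every component of the support of $\G$ meets $\g^{\rm reg}\times\g$, where $\G$ is a line bundle on $\cC^{\rm reg}$. A Cohen--Macaulay sheaf has no embedded components, and the lemma follows.
\end{proof}

We use two consequences. First, sections of $\G$ extend across closed subsets of $\cC$ of codimension at least two. Second, the Hodge degree of a section of $\M$ can be read off on any open set which meets $\mathcal Y$.

\subsection{Invariant sections}
Put
\[
\mathcal E:=\left(\Gamma(\g,\M)\otimes\C[V]_m\right)^{\SL_n}.
\]
Since $\g$ is affine and $\SL_n$ is reductive, $\gr\mathcal E=(\Gamma(\cC,\G)\otimes\C[V]_m)^{\SL_n}$.

Let $\mathcal B$ be the $\mathcal D$-module of delta functions along $Y\subset\operatorname{Spec}\Lambda_n$. Using the coordinates $p_1,\dots,p_r$ on $Y$, we identify $\mathcal B$ with the $\C[p_1,\dots,p_r]$-linear forms on $\Lambda_n$ which kill a power of the ideal of $Y$. Its generator $\delta_Y$ is restriction to $Y$ and has degree zero.

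On $\g^{\rm reg}$ we have $\M=\Q^u\otimes\varpi^*\mathcal B$, where the flat bundle $\Q$ is extended to the formal neighborhood of $\mathcal Y$. Where $K\ne0$, the section $\rho^u$ extends uniquely to an $N$-th root $K^\theta$ of $K^u$ on this neighborhood. The set $\{K\ne0\}\subset\g\times V$ is a $\GL_n$-torsor over $\operatorname{Spec}\Lambda_n$. Hence every element of $\mathcal E$ restricts to $K^\theta\varpi^*\beta$ for a unique $\beta\in\mathcal B$. As $\M$ is a minimal extension, this embeds $\mathcal E$ in $\mathcal B$. We grade $\mathcal E$ accordingly.

\begin{lemma}\label{E}
We have $\mathcal E\subset\Hom_{\C[p_1,\dots,p_r]}(M_r,\C[p_1,\dots,p_r])$, with equality for $r=1$. In particular,
\[
\HS(\mathcal E)\le(-1)^rq^{-\frac{r(r+1)}2}\HS(M_r)\left(q^{-1}\right).
\]
\end{lemma}

\begin{proof}
View $\C[V]_m$ inside $(V^*)^{\otimes m}$, and let $Z_i$ be the transpose of $Z$ acting on the $i$-th factor. Let $\mathsf e\in\mathcal E$. For $A\in\mathfrak{sl}_n$, invariance says that the vector field $[A,Z]$ acts on $\mathsf e$ as $\pm\sum_iA_i$. We may take linear combinations of these equations with functions of $Z$ as coefficients. For $A=Z^k-\frac1n\tr Z^k$ the vector field is zero, so
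\[
\sum_{i=1}^mZ_i^k\,\mathsf e=\theta\tr\left(Z^k\right)\mathsf e\qquad(k\ge1).
\]
The $Z_i$ commute with each other and with functions. Therefore $\det(1-tZ)^\theta\mathsf e=\prod_{i=1}^m(1-tZ_i)\mathsf e$ is a polynomial in $t$ of degree at most $m$. That is, $\cI_r$ kills $\mathsf e$, which is the claimed inclusion. The inequality follows from the freeness in Lemma \ref{cher}.

For $r=1$, both sides are $\C[p_1]$ tensored with a finite-dimensional space. On the right this space is $R^*$. On the left it is the space of $\SL_N$-invariants in the tensor product of the cuspidal module with $\C[\C^N]_u$. By a theorem of Calaque, Enriquez, and Etingof \cite[Section 9]{CEE} (see also \cite[Section 2]{Ma}), the latter has dimension $\frac1{N+u}\binom{N+u}N=\dim R$.
\end{proof}

Let $\omega$ be the symbol of $\varpi^*\delta_Y$, so that $\G=\Q^u\omega$ on $\cC^{\rm reg}$. For $r=1$, write $H=z-z_1$ and $X=\sum_{a=1}^{N-1}\nu_a(Z-z_1)^a=:\nu(Z-z_1)$. As a covector, $X=\sum_a\nu_a\,dy_a$. By Lemma \ref{E}, $\mathcal E$ contains $F(-\partial/\partial\boldsymbol y)\delta_Y$ for each $F\in I^\perp$. Taking symbols, we conclude that
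\begin{equation}\label{one}
\rho^uF(\nu)\,\omega\in\Gamma(\G_1)\otimes\C\left[\C^N\right]_u\qquad\text{for all }F\in I_0^\perp.
\end{equation}

\subsection{Extending sections}
On $\cC^{\rm reg}$, let $D:=\prod_{i=1}^rh(z_i)$ be the resultant of $H$ and $h$. If $D\ne0$, then $x\mapsto Hh$ makes $\C[z]/(H^N)$ a free $\C[x]/(x^N)$-module of rank $r$. Let $G\in\Gamma_r$ be the characteristic polynomial of multiplication by $z$ on this module. It is a regular function on the open set $\cC':=\{D\neq0\}\subset\cC^{\rm reg}$.

If the $z_i$ are distinct, write $X=\nu^{(i)}(Z-z_i)$ on the $i$-th generalized eigenspace. Then
\begin{equation}\label{GD}
G=\prod_{i=1}^r\left(z-z_i-\left(\nu^{(i)}\right)^{\langle-1\rangle}(x)\right),\qquad D=\pm\Delta^{-2}\prod_{i=1}^r\nu^{(i)}_1.
\end{equation}
In particular, $G:\cC'\to\Gamma_r$ is dominant by Hensel's lemma.

\begin{proof}[Proof of Proposition \ref{bound}]
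For $\sigma\in\cN_r$, consider the invariant section
\[
\widetilde\sigma:=\rho^uD^\delta\sigma(G)\,\omega
\]
of $\G\otimes\C[V]_m$ over $\cC'$. We show in two steps that it extends to $\cC$.

First, let $\cC''\subset\cC$ be the open set where $Z$ has $r$ distinct eigenvalues. Let $\mathfrak l^\circ\subset\mathfrak{gl}_N^{\oplus r}$ be the set of matrices whose blocks have pairwise disjoint spectra. The conjugation map $\SL_n\times\mathfrak l^\circ\to\g$ is smooth, and its image contains the projection of $\cC''$. By \eqref{fact}, it pulls $\M$ back to $\mathcal O\boxtimes\M_1^{\boxtimes r}$. The Hodge filtrations agree on the regular locus, and hence everywhere by torsion-freeness. So $\G$ pulls back to $\mathcal O\boxtimes\G_1^{\boxtimes r}$. Under this identification, $\rho^u\omega$ and $\prod_i\rho_i^u\omega_i$ differ by a unit of $\C[z_1,\dots,z_r,\Delta^{-1}]$.

By \eqref{Nr}, \eqref{GD}, and Lemma \ref{inv}, the pullback of $\widetilde\sigma$ is a linear combination, with coefficients in $\C[z_1,\dots,z_r,\Delta^{-1}]$, of products
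\[
\prod_{i=1}^r\rho_i^uF_i\left(\nu^{(i)}\right)\omega_i,\qquad F_i\in I_0^\perp.
\]
These are regular by \eqref{one}. Thus $\widetilde\sigma$ extends to $\cC'\cup\cC''$.

Second, we check that the complement of $\cC'\cup\cC''$ has codimension at least two. We may assume that $r\ge2$. Fix the Jordan type $\lambda$ of $X$. Its parts are at most $N$, so $\ell(\lambda)\ge r$, with equality only for $\lambda=(N^r)$. The commuting pairs with $X$ of type $\lambda$ form a variety of dimension $n^2$. The eigenvalues of $Z$ are those of its image in the reductive quotient of the centralizer of $X$. This quotient is a product of matrix algebras of total rank $\ell(\lambda)$. The condition that there are at most $r-1$ distinct eigenvalues therefore has codimension $\ell(\lambda)-r+1$.

This is at least two unless $\lambda=(N^r)$. In that case the condition is the vanishing of the discriminant on $\mathfrak{gl}_r$, so it defines an irreducible variety of dimension $n^2-1$. This variety meets the open set $\cC'$, since it contains $(Z,H(Z))$ for any $Z\in\mathcal Y$ such that $H$ has a multiple root. Its part outside $\cC'$ thus has dimension at most $n^2-2$, as required.

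By Lemma \ref{CC}, we obtain a linear map $\cN_r\to\gr\mathcal E$, $\sigma\mapsto\widetilde\sigma$. It is injective because $G$ is dominant. In $\gr\mathcal E$, the entries of $Z$ have degree $1$ and those of $X$ have degree $-1$. By \eqref{GD}, the degree of $\sigma(G)$ is the weight of $\sigma$, and $D$ has degree $-r(r+1)$. Hence $\HS(\cN_r)\le q^{\delta r(r+1)}\HS(\mathcal E)$, and Lemma \ref{E} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{RR}}

\subsection{The limit of the bound}
By \cite{EGL}, the series $B_r$ are essentially specializations of colored HOMFLY polynomials of the $(N,u)$ torus knot. The following computation is similar to those of Kanade \cite{Ka}.

\begin{lemma}\label{limit}
Coefficientwise, we have
\[
\lim_{r\to\infty}B_r(q)=\frac{\chi_{N,u}(q)}{(q;q)_\infty}.
\]
\end{lemma}

\begin{proof}
In \eqref{HSM}, write $\lambda=(r,\dots,r)+\boldsymbol a$, where $\boldsymbol a\in\Z^N$ is dominant with sum zero. Let $\boldsymbol\varrho$ be the Weyl vector of $\mathfrak{sl}_N$, and put
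\[
C(\boldsymbol a):=\tfrac12|\boldsymbol a|^2+\boldsymbol a\cdot\boldsymbol\varrho,\qquad d(\boldsymbol a):=s_{\boldsymbol a}\left(1,\zeta,\dots,\zeta^{N-1}\right),
\]
where $s_{\boldsymbol a}$ is the irreducible character of $\GL_N$ of highest weight $\boldsymbol a$. Then
\[
s_\lambda\left(1,\zeta,\dots,\zeta^{N-1}\right)=(-1)^{r(N-1)}d(\boldsymbol a),\qquad\kappa(\lambda)=\tfrac12Nr(r-N)+C(\boldsymbol a).
\]
The hook formula gives
\[
s_\lambda\left(1,q,q^2,\dots\right)\Big|_{q\mapsto q^{-1}}=(-q)^nq^{N\binom r2+\frac12|\boldsymbol a|^2}\frac{\prod_{i<j}\left(1-q^{a_i-a_j+j-i}\right)}{\prod_{i=1}^N(q;q)_{r+a_i+N-i}}.
\]
The signs cancel, and
\[
\left(\delta-\frac12\right)r(r+1)-\theta\binom n2+\frac\theta2Nr(r-N)+n+N\binom r2=0.
\]
We obtain
\[
B_r(q)=\sum_{a_N\ge-r}d(\boldsymbol a)\,q^{\theta C(\boldsymbol a)+\frac12|\boldsymbol a|^2}\frac{\prod_{i<j}\left(1-q^{a_i-a_j+j-i}\right)}{\prod_{i=1}^N(q;q)_{r+a_i+N-i}}.
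\]
The exponent does not depend on $r$ and tends to infinity with $\boldsymbol a$, so we may take the limit termwise. By the Weyl character formula,
\[
\prod_{i<j}\left(1-q^{a_i-a_j+j-i}\right)=q^{\boldsymbol a\cdot\boldsymbol\varrho}s_{\boldsymbol a}\left(q^{\boldsymbol\varrho}\right)\prod_{i<j}\left(1-q^{j-i}\right).
\]
With $Q:=q^{N+u}$, the limit is therefore
\[
\frac{\prod_{i<j}\left(1-q^{j-i}\right)}{(q;q)_\infty^N}\sum_{\boldsymbol a}d(\boldsymbol a)\,s_{\boldsymbol a}\left(q^{\boldsymbol\varrho}\right)Q^{\frac{C(\boldsymbol a)}N}.
\]
Macdonald's identity of type $A_{N-1}$, in the form given by Kostant \cite{Ko}, states that
\[
\sum_{\boldsymbol a}d(\boldsymbol a)\,s_{\boldsymbol a}(t_1,\dots,t_N)\,Q^{\frac{C(\boldsymbol a)}N}=(Q;Q)_\infty^{N-1}\prod_{i\ne j}\left(\frac{Qt_i}{t_j};Q\right)_\infty.
\]
Setting $t_i=q^{\varrho_i}$ and comparing with \eqref{char} gives the claim.
\end{proof}

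\subsection{Combining the results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{surj}, the series $\HS(\A_{N,u})-\chi_{N,u}(q)$ has nonnegative coefficients. By Lemma \ref{dual}, Proposition \ref{bound}, and Lemma \ref{limit}, its quotient by $(q;q)_\infty$ has nonpositive coefficients. Hence it is zero, and the surjection in Proposition \ref{surj} is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RR}]
The Hilbert series has just been computed. Let $g_1,\dots,g_k$ generate $I_0$. By \eqref{rec}, $\mathcal J$ is stable under $\xi_1,\dots,\xi_{N-1}$, and it is the smallest differential ideal with this property which contains the $\Theta(g_i)$. It is therefore generated, as a differential ideal, by the elements $\xi_{a_1}\cdots\xi_{a_\ell}\Theta(g_i)$ with $\ell\ge0$ and $1\le a_j\le N-1$. Each of these derivations raises the charge and preserves the number of factors of a monomial. A monomial with $d$ factors has charge at most $(N-1)d$. So only finitely many of the generators are nonzero.
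\end{proof}

\begin{remark}
By \eqref{ope}, Theorem \ref{main} also determines the Poisson vertex structure of $\gr\W_{N,u}$. Up to a common nonzero factor, $\{w_a{}_\lambda w_b\}=((a+b)\lambda+a\partial)w_{a+b-1}$.
\end{remark}

\begin{remark}
It is natural to ask for a similar twist for the affine vertex algebras at boundary admissible levels. By \cite{AD2}, the untwisted arc algebra is in general too large in that case.
\end{remark}

\end{document}
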